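\documentclass{article}
\usepackage{amssymb, amsthm, amsmath, fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\Rid}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hx}{\hat{x}}

\title{Limits of Sigmoid Networks and of Sums of Ridge Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the closure of the set of sigmoid networks with one hidden layer of width $r$, for every $r$ and every number of inputs, in the uniform norm, in $L^p$, and in measure. We also determine the closure of the set of sums of $r$ ridge functions with variable directions in $\R^n$. Both answers are expressed through limits of simultaneously diagonalizable matrices.
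\end{abstract}

Let $\sigma(t)=1/(1+e^{-t})$, and let $\Net_r$ be the set of functions on $\R^n$ of the form
$$c_0+\sum_{i=1}^r c_i\,\sigma(w_i\cdot x+b_i).$$
These are the \emph{networks of width $r$}. The summands are \emph{units}, and the vectors $w_i$ are \emph{weights}. Using $\tanh$ in place of $\sigma$ gives the same set. Girosi and Poggio, \cite{GP}, observed that $\Net_r$ need not be closed, so a best approximation by networks of a given width may not exist. This raises the problem of finding the closure.

Gori, Scarselli and Tsoi, \cite{GST}, list functions in the closure, among them products of polynomials and exponentials, and prove their list is complete for a restricted class of networks. Petersen, Raslan and Voigtlaender, \cite{PRV}, prove non-closedness in $L^p$ and in the uniform norm for many activation functions, and \cite{MKC} treats Sobolev norms. The Heaviside and ReLU activations are handled in \cite{KKV} and \cite{DJK}, and the classical theory for kernels with one nonlinear parameter is in \cite{Braess}. To our knowledge, the problem for $\Net_r$ has remained open in general.

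Fix a bounded connected open set $\Omega\subset\R^n$ and $1\le p<\infty$. Write $\hx=(x,1)$, and let $H$ be the indicator function of $(0,\infty)$. An \emph{exponential polynomial} is a finite sum of terms $G(x)e^{w\cdot x}$, where $G$ is a real polynomial and the \emph{frequency} $w$ is in $\R^n$. Call a nonzero vector \emph{positive} if its first nonzero coordinate is positive. We consider the functions
\begin{equation}\label{form}
f(x)=E(x)+\sum_{\theta\in\Theta}\ \sum_{j\ge0}F_{\theta,j}(\hx)\,\sigma^{(j)}(\theta\cdot\hx)+\sum_{i=1}^h c_i\,H(a_i\cdot x+d_i).
\end{equation}
Here $E$ is an exponential polynomial, $\Theta$ is a finite set of points $\theta=(w,b)$ with $w$ positive, and $F_{\theta,j}$ is the degree $j$ homogeneous part of a nonzero real polynomial $F_\theta$ in $n+1$ variables. The $c_i$ are nonzero, the $a_i$ are positive unit vectors, and the hyperplanes $a_i\cdot x+d_i=0$ are distinct and meet $\Omega$. Section \ref{family} attaches nonnegative integers $m(E)$ and $s(F_\theta)$ to these data, and we set
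$$\kappa(f)=m(E)+\sum_{\theta\in\Theta}s(F_\theta)+h.$$

\begin{theorem}\label{mainnet}
A function $f$ on $\Omega$ is a limit in measure of networks of bounded width if and only if it has the form \eqref{form} almost everywhere. This expression is unique, and $f$ is in the closure of $\Net_r$ if and only if $\kappa(f)\le r$. The closure in $L^p(\Omega)$ is the same. The closure in $C(\overline\Omega)$ consists of those $f$ with $\kappa(f)\le r$ and $h=0$.
\end{theorem}

The numbers $s$ and $m$ are defined by explicit semi-algebraic conditions, so quantifier elimination computes them. Section \ref{values} gives a closed formula for $s$ when $n=1$. We have no closed formula in general; one for $m$ would determine the border rank of every real cubic form to within $1$.

Our second result allows each unit its own activation function. Let $\Rid_r$ be the set of sums $\sum_{i=1}^r g_i(a_i\cdot x)$, where the directions $a_i\neq0$ and the continuous functions $g_i$ are arbitrary. The monograph \cite{Pinkus} surveys these sums. Closed spans for fixed directions are described by Lin and Pinkus, \cite{LP}, and colliding directions in the plane are studied by Oskolkov, \cite{Osk}. We know of no earlier description of the closure of $\Rid_r$ for $n\ge3$.

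Let $I(X)\subset\R[\xi_1,\dots,\xi_n]$ be the homogeneous ideal of a set $X\subset\R P^{n-1}$. A homogeneous ideal $I$ is a \emph{limit ideal of $r$ points} if there are sets $X_k$ of $r$ points with $I(X_k)_d\to I_d$, in a Grassmannian, for every degree $d$.

\begin{theorem}\label{mainridge}
Suppose $\Omega$ is convex and $n\ge2$. A function $f$ in $C(\overline\Omega)$ or $L^p(\Omega)$ lies in the closure of $\Rid_r$ in that space if and only if there is a limit ideal $I$ of $r$ points such that $\phi(\partial)f=0$, as a distribution on $\Omega$, for all $\phi\in I$.
\end{theorem}

When $f$ is a homogeneous polynomial, this is the real form of the border apolarity theorem of Buczy\'nska and Buczy\'nski, \cite{BB}. Proposition \ref{normal} writes down all solutions of these equations.

\section{A Family of Limit Functions}\label{family}

In this section we define $s$ and $m$, and approximate the functions \eqref{form} by networks.

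For a tuple $A=(A_1,\dots,A_d)$ of real $s$ by $s$ matrices and $y\in\R^d$, write $y\cdot A=\sum y_lA_l$. For $\theta\in\R^d$, write $\theta+A$ for the tuple with entries $\theta_l\,\mathrm{Id}+A_l$.

\begin{defn}
The tuple $A$ is a \emph{limit tuple} of size $s$ if it is a limit of tuples which are simultaneously diagonalizable over $\R$. For a real polynomial $F$ in $d$ variables, $s(F)$ is the least size of a limit tuple $A$ of nilpotent matrices such that $F(y)=\alpha^Te^{y\cdot A}\beta$ for some vectors $\alpha,\beta$. We set $s(0)=0$.
\end{defn}

The entries of a limit tuple commute, and every $y\cdot A$ has real spectrum. The number $s(F)$ is finite. Indeed, for large $D$ we may take the operators of multiplication by $z_1,\dots,z_d$ on $\R[z]/(z_1^D,\dots,z_d^D)$, with $\beta=1$. They form a limit tuple because $z^D$ is a limit of monic polynomials with $D$ distinct real roots.

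The function $\sigma(M)=(\mathrm{Id}+e^{-M})^{-1}$ is continuous on matrices with real spectrum. If $A$ is a nilpotent limit tuple and $F(y)=\alpha^Te^{y\cdot A}\beta$, Taylor's formula gives
\begin{equation}\label{taylor}
\alpha^T\sigma\big(\hx\cdot(\theta+A)\big)\beta=\sum_{j\ge0}F_j(\hx)\,\sigma^{(j)}(\theta\cdot\hx).
\end{equation}

Next we turn to $m$. Since $\sigma(t)=1-\sigma(-t)$, a network of width $m$ can be written with all $b_i\le0$. Put $u_i=e^{b_i}\in(0,1]$ and rescale $c_i$. The network becomes
\begin{equation}\label{PQ}
c_0+\sum_{i=1}^m\frac{c_i\,e^{w_i\cdot x}}{1+u_ie^{w_i\cdot x}}=\frac{P(x)}{Q(x)},\qquad
Q=\prod_{i=1}^m(1+u_ie^{w_i\cdot x}),\qquad
P=\sum_{S\subset\{1,\dots,m\}}\gamma_S\,e^{w_S\cdot x},
\end{equation}
where $w_S=\sum_{i\in S}w_i$ and each $\gamma_S$ is a polynomial in $c$ and $u$. The numerator satisfies
\begin{equation}\label{ode}
\prod_S\big(\partial_l-(w_S)_l\big)P=0,\qquad 1\le l\le n.
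\end{equation}
The solution space of \eqref{ode} is a tensor product of the solution spaces of $n$ ordinary differential equations of order $2^m$. Thus a solution is determined by the vector $\mu$ of derivatives $\mu_\nu=\partial^\nu P(0)$, for $\nu\in\{0,\dots,2^m-1\}^n$. Denote this solution by $P_{w,\mu}$. It is an exponential polynomial, it is linear in $\mu$, and it depends continuously on $(w,\mu)$, locally uniformly on $\C^n$. For the numerator in \eqref{PQ}, $\mu_\nu=\sum_S\gamma_Sw_S^\nu$ is a polynomial in $(c,u,w)$, linear in $c$.

\begin{defn}\label{defm}
Let $Z_m$ be the closure of the semi-algebraic set of triples $(u,w,\mu(c,u,w))$, with $u\in(0,1]^m$ and $c,w$ arbitrary. Set
$$\E_m=\{P_{w,\mu}:(u,w,\mu)\in Z_m\text{ and }u_iw_i=0\text{ for all }i\}.$$
For an exponential polynomial $E$, let $m(E)$ be the least $m$ with $E\in\E_m$.
\end{defn}

Call a sequence of networks \eqref{PQ} \emph{flat} if its parameters $(u,w)$ converge to a point where all $u_iw_i=0$. For such a sequence, $Q$ tends to a positive constant, locally uniformly on $\C^n$. Since $\E_m$ is closed under scalar multiplication, it is the set of limits of flat sequences of width $m$ for which $\mu$ converges. In particular, adding a constant to $E$ does not change $m(E)$.

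The number $m(E)$ is finite. Replacing derivatives in $w$ by finite differences shows that, for some $m$, the function $E$ is a locally uniform limit on $\C^n$ of sums $\sum_{i=1}^mc_ie^{w_i\cdot x}$ with convergent frequencies. Take $c_0=0$, and let $u\to0$ so quickly that $P$ has the same limit.

\begin{lem}\label{islimit}
If $f$ has the form \eqref{form} with $\kappa(f)\le r$, then $f$ is a limit in $L^p(\Omega)$ of elements of $\Net_r$. If $h=0$, it is a uniform limit on $\overline\Omega$.
\end{lem}

\begin{proof}
We have just seen that $E$ is a locally uniform limit of networks of width $m(E)$. Represent $F_\theta$ by a limit tuple $A$ of size $s(F_\theta)$, and choose simultaneously diagonalizable tuples $A_k\to A$. Diagonalizing shows $\alpha^T\sigma(\hx\cdot(\theta+A_k))\beta$ is a network of width $s(F_\theta)$. By \eqref{taylor} it converges locally uniformly to the term of \eqref{form} indexed by $\theta$. Finally, $\sigma(k(a_i\cdot x+d_i))\to H(a_i\cdot x+d_i)$ boundedly and almost everywhere.
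\end{proof}

\section{Networks with Bounded Weights}

Here we find all limits of sequences whose weights stay bounded. No bound is placed on the $b_i$ or $c_i$.

We begin by replacing colliding points with a convergent sequence of matrices. This device is standard in the study of limits of interpolation; see \cite{dBS}. A vector $\beta$ is \emph{cyclic} for a commuting tuple $A$ if every vector has the form $\phi(A)\beta$ for a polynomial $\phi$.

\begin{lem}\label{cluster}
Let $X_k$ be sets of $s$ points in a bounded subset of $\R^d$. After passing to a subsequence, there are tuples $A_k\to A$ of size $s$ and vectors $\beta_k\to\beta$ with the following properties.
\begin{enumerate}
\item The tuple $A_k$ is simultaneously diagonalizable, with set of joint eigenvalues $X_k$.
\item Given numbers $c_z$, there is a vector $\alpha$ such that $\sum_{z\in X_k}c_z\,g(y\cdot z)=\alpha^Tg(y\cdot A_k)\beta_k$ for all functions $g$ and all $y\in\R^d$.
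\item The vector $\beta$ is cyclic for $A$. Hence $\alpha^Te^{y\cdot A}\beta$ vanishes identically only if $\alpha=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A_k$ be multiplication by the coordinates $z_1,\dots,z_d$ on the space of functions on $X_k$, and let $\beta_k$ be the constant function $1$. Then (1) and (2) hold in any basis, and it remains to choose one.

Fix an inner product on the space $V$ of polynomials of degree less than $s$ in each variable. The restriction map $R_k$ from $V$ to functions on $X_k$ is onto, by Lagrange interpolation. Choose the basis of the target so that $R_kR_k^T=\mathrm{Id}$. Let $C_{k,l}$ be the operator on $V$ of multiplication by $z_l$ modulo $\prod_{z'\in X_k}(z_l-z'_l)$. These operators are bounded as $k$ varies, and $R_kC_{k,l}=A_{k,l}R_k$. So $A_{k,l}=R_kC_{k,l}R_k^T$ and $\beta_k=R_k1$ are bounded.

Pass to a subsequence on which $A_k$, $\beta_k$ and $R_k$ converge. The limit $R$ satisfies $RR^T=\mathrm{Id}$ and $R\phi=\phi(A)\beta$, so $\beta$ is cyclic. The last assertion follows because the Taylor coefficients of $\alpha^Te^{y\cdot A}\beta$ are $\alpha^TA^\nu\beta/\nu!$.
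\end{proof}

The next lemma prevents different clusters from cancelling. It reads off the units from complex poles, as Fefferman does in \cite{Fef}.

\begin{lem}\label{unique}
Two expressions \eqref{form} which agree almost everywhere on $\Omega$ have the same terms.
\end{lem}

\begin{proof}
Subtracting, we may suppose one expression vanishes almost everywhere. If $h>0$, then near a point of $\Omega$ on the first hyperplane and no other, the function jumps by $c_1\ne0$. So $h=0$. The expression is now meromorphic on $\C^n$, and vanishes identically.

Suppose $\Theta$ is not empty, and choose $\theta=(w,b)\in\Theta$ with $|w|$ maximal. The poles of $\sigma$ are simple, and lie at the odd multiples of $\pi i$. Let $q$ be a large prime, and let $L$ be the complex hyperplane $\theta\cdot\hx=q\pi i$. Assume $L$ is also given by $\theta'\cdot\hx=q'\pi i$, with $\theta'\in\Theta$ and $q'$ odd. The two equations are proportional, with a positive real ratio $\rho$ since both weights are positive. Then $\theta'=\rho\theta$ and $\rho=q'/q\le1$. Only finitely many ratios $\rho$ occur within $\Theta$, so for a large prime $q$ this forces $\rho=1$. Thus at a general point of $L$, all terms not indexed by $\theta$ are holomorphic.

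Let $j=\deg F_\theta$. The polynomial $F_{\theta,j}(\hx)$ is nonzero, so it does not vanish identically on $L$ once $q$ is large. Hence the expression has a pole of order $j+1$ along $L$, a contradiction. So $\Theta$ is empty, and $E=0$.
\end{proof}

\begin{prop}\label{bounded}
Let $g_k\in\Net_r$ have bounded weights. After passing to a subsequence, there are numbers $M_k>0$ such that $g_k/M_k$ converges locally uniformly on $\R^n$ to a function $g$ of the form \eqref{form}, with $h=0$ and $\kappa(g)\le r$. Moreover, either $M_k=1$ for all $k$, or else $M_k\to\infty$ and $g\ne0$.
\end{prop}

\begin{proof}
We pass to subsequences freely. Assume the parameters of each unit converge to some $(w,b)\in\R^n\times[-\infty,\infty]$. The units with $w=0$ or $b=\pm\infty$, together with the constant term, form a flat sequence $P_k/Q_k$. Let $m$ be its width and $\mu_k$ its vector of derivatives.

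For every other unit, use $\sigma(t)=1-\sigma(-t)$ to make $w$ positive, putting the resulting constant into $P_k/Q_k$. Group these units by their limit $\theta=(w,b)$, and merge units with equal parameters. We may assume the group at $\theta$ has $s_\theta$ units for all $k$, so $m+\sum s_\theta\le r$. Lemma \ref{cluster} gives
$$g_k=\frac{P_k}{Q_k}+\sum_\theta\alpha_{\theta,k}^T\,\sigma(\hx\cdot A_{\theta,k})\,\beta_{\theta,k}.$$
Here $A_{\theta,k}\to\theta+A_\theta$, where $A_\theta$ is a nilpotent limit tuple of size $s_\theta$, and $\beta_{\theta,k}$ tends to a cyclic vector $\beta_\theta$.

If $|\mu_k|+\sum_\theta|\alpha_{\theta,k}|$ is bounded, set $M_k=1$. Otherwise let $M_k$ be this quantity, and assume it tends to infinity. In both cases we may assume $\mu_k/M_k\to\mu$ and $\alpha_{\theta,k}/M_k\to\alpha_\theta$. By \eqref{taylor}, $g_k/M_k$ converges to a function $g$ of the form \eqref{form}, with $E\in\E_m$ and $F_\theta(y)=\alpha_\theta^Te^{y\cdot A_\theta}\beta_\theta$, where zero terms are omitted. So $\kappa(g)\le r$.

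If $M_k\to\infty$, then $\mu\ne0$ or some $\alpha_\theta\ne0$. Accordingly $E\ne0$ or $F_\theta\ne0$, and Lemma \ref{unique} shows $g\ne0$.
\end{proof}

\section{The General Case: Unbounded Weights}

In this section we show that units whose weights tend to infinity contribute only step functions. The difficulty is that their coefficients may be enormous, so their exponentially small tails cannot simply be discarded.

A sequence $f_k$ is \emph{bounded in measure} on a set if the measure of $\{|f_k|>M\}$ tends to $0$ as $M\to\infty$, uniformly in $k$. On $\Omega$, this holds for sequences which converge in measure, and for sequences bounded in $L^p$. The proof below uses the recurrence satisfied by an exponential sum on an arithmetic progression, as in Tur\'an's power sum method.

\begin{lem}\label{steep}
Let $U\subset\R^n$ be bounded and open. For $1\le i\le h$, let $\ell_{ik}$ be affine functions with $|\nabla\ell_{ik}|\to\infty$ and $\nabla\ell_{ik}/|\nabla\ell_{ik}|\to a_i$. Suppose $\ell_{ik}\to-\infty$ locally uniformly on $U$. If $t_k=\sum_ic_{ik}\,\sigma(\ell_{ik})$ is bounded in measure on $U$, then $t_k\to0$ in measure on $U$.
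\end{lem}

\begin{proof}
Set $N=2^h$. It suffices to prove convergence on each closed ball $B\subset U$. Choose a small vector $v$ such that all $a_i\cdot v\ne0$, and such that the compact set $B'=\bigcup_{|j|\le N}(B+jv)$ lies in $U$. Split $t_k=t_k^++t_k^-$ according to the sign of $a_i\cdot v$.

Write $t_k^+=P_k/Q_k$, where $Q_k=\prod(1+e^{\ell_{ik}})$ is the product over the units of $t_k^+$. For large $k$ we have $1\le Q_k\le2$ on $B'$. The numerator is a linear combination of the functions $\exp(\sum_{i\in S}\ell_{ik})$, where $S$ runs over the \emph{nonempty} sets of these units. The translation $T\phi(x)=\phi(x+v)$ multiplies such a function by a number $z_{S,k}$, and $z_{S,k}\to\infty$. Therefore
$$\prod_S\big(1-z_{S,k}^{-1}T\big)P_k=0.$$
Expand this product, and argue in the same way for $t_k^-$ with $-v$. We obtain $\epsilon_k\to0$ such that
\begin{equation}\label{growth}
|t_k^+(x)|\le\epsilon_k\max_{1\le j\le N}|t_k^+(x+jv)|,\qquad
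|t_k^-(x)|\le\epsilon_k\max_{1\le j\le N}|t_k^-(x-jv)|,
\end{equation}
whenever $k$ is large and the points involved lie in $B'$.

Fix $x\in B$, and consider the points $x+jv$ with $|j|\le N$. Let $K$ be the largest value of $|t_k^+|$ and $|t_k^-|$ at these points, and let $K'$ be the largest value of $|t_k|$. By \eqref{growth}, $|t_k^+|\le\epsilon_kK$ at the points with $j\le0$, and $|t_k^-|\le\epsilon_kK$ at those with $j\ge0$. So at each point, one of the two is at most $\epsilon_kK$, and the other is at most $K'+\epsilon_kK$. Hence $K\le2K'$ once $\epsilon_k\le1/2$. At $j=0$ both estimates apply, giving
$$|t_k(x)|\le4\epsilon_k\max_{|j|\le N}|t_k(x+jv)|.$$
The maximum is bounded in measure on $B$, so $t_k\to0$ in measure there.
\end{proof}

\begin{theorem}\label{compact}
Every sequence $f_k\in\Net_r$ which is bounded in measure on $\Omega$ has a subsequence converging in measure to a function $f$ of the form \eqref{form} with $\kappa(f)\le r$.
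\end{theorem}

\begin{proof}
Passing to a subsequence, write $f_k=g_k+\sum_{i=1}^hc_{ik}\,\sigma(\ell_{ik})$, where $g_k\in\Net_{r-h}$ has bounded weights and $|\nabla\ell_{ik}|\to\infty$. Assume also $\ell_{ik}/|\nabla\ell_{ik}|\to a_i\cdot x+d_i$, with $d_i\in[-\infty,\infty]$. Apart from a null set, the signs of these $h$ limits divide $\Omega$ into finitely many nonempty open sets, which we call cells.

Let $S_k=\sum_ic_{ik}H(a_i\cdot x+d_i)$, where $H(\infty)=1$ and $H(-\infty)=0$. It has a constant value $C_{k,U}$ on each cell $U$. Apply $\sigma(t)=1-\sigma(-t)$ to the units with $\ell_{ik}\to+\infty$ on $U$. This gives
$$f_k=(g_k+C_{k,U})+t_{k,U},$$
where $t_{k,U}$ is a sum of the kind in Lemma \ref{steep}.

Apply Proposition \ref{bounded} to $g_k+C_{k,U}$, and suppose $M_k\to\infty$. Then $f_k/M_k\to0$ in measure, so $t_{k,U}/M_k\to-g$ in measure on $U$. In particular $t_{k,U}/M_k$ is bounded in measure, and Lemma \ref{steep} shows $g=0$ on $U$. This is impossible, as $g$ is real analytic and nonzero. So $M_k=1$, and $g_k+C_{k,U}$ converges locally uniformly on $\R^n$ to some $g_U$ with $\kappa(g_U)\le r-h$. Now $t_{k,U}$ is bounded in measure on $U$, so it tends to $0$ there by Lemma \ref{steep}.

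Do this for each cell in turn, and fix one cell $U_0$. The constants $C_{k,U}-C_{k,U_0}$ converge, being differences of convergent sequences of functions. So $S_k-C_{k,U_0}$ converges on every cell, to a function $S$, and $f_k\to g_{U_0}+S$ in measure. The span of $1$ and the $h$ functions $H(a_i\cdot x+d_i)$ is finite dimensional, so it contains $S$. Orient the hyperplanes positively, merge equal ones, and absorb constants into $E$. Since $\Omega$ is connected, a hyperplane missing $\Omega$ contributes only a constant. This puts $g_{U_0}+S$ in the form \eqref{form} with $\kappa\le r$.
\end{proof}

A function \eqref{form} with $h>0$ is not equal almost everywhere to a continuous function. So Theorem \ref{mainnet} follows from Lemmas \ref{islimit} and \ref{unique} and Theorem \ref{compact}.

\begin{cor}
Every $\phi\in L^p(\Omega)$ has a best approximation among the functions \eqref{form} with $\kappa\le r$, and its error is the distance from $\phi$ to $\Net_r$.
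\end{cor}

\begin{proof}
A minimizing sequence in $\Net_r$ is bounded in $L^p$. Apply Theorem \ref{compact}, Fatou's lemma, and Lemma \ref{islimit}.
\end{proof}

\section{Values of $s$ and $m$}\label{values}

We now compute the terms of $\kappa$ in several cases. Let $\delta(F)$ be the dimension of the space spanned by a polynomial $F$ and its partial derivatives of all orders.

\begin{prop}\label{pairs}
Two commuting real matrices with real spectra form a limit tuple. For every polynomial $F$ we have $s(F)\ge\delta(F)$, with equality if $F$ has two variables.
\end{prop}

\begin{proof}
We adapt the argument of Motzkin and Taussky, \cite{MT}, to $\R$, using induction on the size. If one of the matrices $X,Y$ has two distinct eigenvalues, the pair splits into smaller pairs. So assume both are nilpotent, after subtracting scalars. If $X$ has one Jordan block, then $Y$ is a polynomial in $X$, and we perturb $X$ to have distinct real eigenvalues. Otherwise, the centralizer of $X$ modulo its radical is a product of full real matrix algebras, whose sizes add up to the number of blocks. An element of the centralizer has the same eigenvalues as its image there. In suitable bases the image of $Y$ is strictly upper triangular. Choose $Y'$ in the centralizer whose image is diagonal with distinct entries. For $\epsilon\ne0$, the pair $(X,Y+\epsilon Y')$ has real spectra and splits. This proves the first claim.

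If $F=\alpha^Te^{y\cdot A}\beta$, every derivative of $F$ has the form $\alpha^Te^{y\cdot A}\beta'$. So $s(F)\ge\delta(F)$. Conversely, let $A$ be the tuple of partial derivatives acting on the space of derivatives of $F$. Take $\beta=F$, and let $\alpha$ be evaluation at $0$. Then $F=\alpha^Te^{y\cdot A}\beta$, and in two variables $A$ is a limit tuple.
\end{proof}

For example, take $n=1$ and $i\le j$. The function $x^i\sigma^{(j)}(x)$ has $F=y_1^iy_2^{j-i}$, so it is a limit of networks of width $r$ exactly when $r\ge(i+1)(j-i+1)$.

In more variables, $s$ may exceed $\delta$. A representation of size $\delta(F)$ is conjugate to the one by partial derivatives, which has a cyclic vector. Nearby diagonalizable tuples would then smooth the algebra generated by those operators. For a general cubic form in six variables, this algebra has dimension $14$ and is not smoothable; see \cite{IK}, Chapter 6.

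By Theorem \ref{mainnet}, $m(E)$ is the least $r$ for which $E$ is in the closure of $\Net_r$. When the frequencies are not commensurable, only the polynomial part of $E$ requires Definition \ref{defm}.

\begin{prop}
Let $E=G_0+\sum_{w\in\Lambda}G_w(x)e^{w\cdot x}$, where $\Lambda$ is a finite set of nonzero vectors, none a positive rational multiple of another. Then $m(E)=m(G_0)+\sum_{w\in\Lambda}s(G_w)$.
\end{prop}

\begin{proof}
The function $G_we^{w\cdot x}=\alpha^Te^{x\cdot(w+A)}\beta$ is a limit of sums of $s(G_w)$ exponentials, and $e^{w'\cdot x}=\lim_{b\to-\infty}e^{-b}\sigma(w'\cdot x+b)$. This gives the upper bound.

For the lower bound, take a flat sequence of width $m(E)$ converging to $E$, with limiting weights $w_i$. Put the constant term and the units with $w_i=0$ in one group. Group the others by the class $\Q_{>0}w_i$; for these, $u_i\to0$. Write each group in the form \eqref{PQ}. The numerator for a nonzero class is killed by $\prod_{S\ne\emptyset}(\partial_v-w_S\cdot v)$ for every $v$. So any limit of multiples of it has all its frequencies in that class. Similarly, the first group only produces polynomials.

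If the vectors $\mu$ of the groups were unbounded, dividing by the sum of their norms would give a nontrivial relation between exponential polynomials with disjoint sets of frequencies. So along a subsequence, each group converges to the part of $E$ in its class. The first group therefore has at least $m(G_0)$ units.

It remains to show that a group of $m'$ units converging to $G_we^{w\cdot x}$ has $m'\ge s(G_w)$. For large $k$, its restriction $P_k/Q_k$ to imaginary arguments is the Fourier transform of the finite measure
$$\lambda_k=\sum_{i=1}^{m'}\sum_{j\ge1}c_{ik}(-u_{ik})^{j-1}\,[\,jw_{ik}\,],$$
where $[z]$ is the unit mass at $z$. For imaginary arguments, $Q_k\to1$ uniformly. Also $|P_k(iy)|\le C(1+|y|)^C$, with $C$ independent of $k$. To see this, replace $z\mapsto e^{iy\cdot z}$ in $\sum_S\gamma_Se^{iy\cdot w_S}$ by its tensor product Hermite interpolant at the nodes $(w_S)_l$. The coefficients of the interpolant grow polynomially in $y$, and $\mu_k$ is bounded.

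By dominated convergence, $\int\psi\,d\lambda_k\to(G_w(\partial)\psi)(w)$ for every test function $\psi$. Take $\psi(z)=\chi(z)e^{z\cdot x}$, where the bump function $\chi$ is $1$ near $w$, and its support contains no point $jw_i$ other than $w$. We find that $G_we^{w\cdot x}$ is a pointwise limit of sums of at most $m'$ exponentials, with frequencies tending to $w$. Lemma \ref{cluster} writes these sums as $\alpha_k^Te^{x\cdot A_k}\beta_k$. If $\alpha_k$ were unbounded, dividing by $|\alpha_k|$ would contradict part (3) of that lemma. Passing to the limit gives $s(G_w)\le m'$.
\end{proof}

The \emph{border rank} of a real cubic form is the least $\rho$ for which it is a limit of sums of $\rho$ cubes of real linear forms.

\begin{prop}
If $G$ is a cubic form of border rank $\rho$, then $\rho\le m(G)\le\rho+1$.
\end{prop}

\begin{proof}
A flat sequence with convergent $\mu$ converges together with its derivatives, and the cubic Taylor term of a network of width $m$ is a sum of $m$ cubes. So $\rho\le m(G)$.

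For the other inequality, we may assume $G=\sum_{i=1}^\rho(w_i\cdot x)^3$, since the closure of $\Net_{\rho+1}$ is closed. Put $w=\sum w_i$ and $\tau(t)=\sigma(t)-\frac12=\frac t4-\frac{t^3}{48}+O(t^5)$. As $\epsilon\to0$,
$$-\frac{48}{\epsilon^3}\Big(\sum_{i=1}^\rho\tau(\epsilon\,w_i\cdot x)-\frac1\epsilon\,\tau(\epsilon^2w\cdot x)\Big)\to G$$
locally uniformly, and the left side is in $\Net_{\rho+1}$.
\end{proof}

\section{Ridge Functions with Variable Directions}

In this section $\Omega$ is convex. We solve the equations in Theorem \ref{mainridge}, and then use the solution to prove that theorem.

Let $A=(A_1,\dots,A_n)$ be a limit tuple of size $r$ with $A_1=\mathrm{Id}$. Decompose $\R^r=\bigoplus V_j$ into joint generalized eigenspaces, with joint eigenvalues $a_j\in\R^n$. Let $N_j(x)$ be the restriction of $x\cdot A-(a_j\cdot x)\mathrm{Id}$ to $V_j$. It is nilpotent, linear in $x$, and independent of $x_1$.

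\begin{defn}
Given $V_j^*$-valued distributions $g_j$ on the intervals $a_j\cdot\Omega$, define a row vector $\Phi$ by
\begin{equation}\label{Phi}
\Phi(x)|_{V_j}=\sum_{\nu<\dim V_j}\frac1{\nu!}\,g_j^{(\nu)}(a_j\cdot x)\,N_j(x)^\nu.
\end{equation}
For $\beta\in\R^r$, we call $\Phi(x)\beta$ a \emph{ridge function of type $A$}.
\end{defn}

When $A$ is diagonal, this is a sum of $r$ ordinary ridge functions, with distributions as profiles.

\begin{lem}\label{system}
The solutions on $\Omega$ of the system $\partial_l\Phi=(\partial_1\Phi)A_l$, for $1\le l\le n$, are exactly the row vectors \eqref{Phi}. If $\Phi$ is smooth, so are the $g_j$.
\end{lem}

\begin{proof}
Differentiating shows \eqref{Phi} is a solution. Conversely, given a solution, work on $V_j$ and set
$$\Psi=\sum_\nu\frac{(-1)^\nu}{\nu!}\,(\partial_1^\nu\Phi)\,N_j(x)^\nu.$$
The system gives $\partial_l\Psi=(a_j)_l\,\partial_1\Psi$. Since $\Omega$ is convex, $\Psi=g_j(a_j\cdot x)$ for some $g_j$. Inverting the exponential series gives \eqref{Phi}.
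\end{proof}

It follows that for every form $\phi$ of degree $d$,
\begin{equation}\label{symbol}
\phi(\partial)(\Phi\beta)=(\partial_1^d\Phi)\,\phi(A)\beta.
\end{equation}

\begin{prop}\label{normal}
Let $I$ be a limit ideal of $r$ points. In suitable linear coordinates, there are a limit tuple $A$ of size $r$ with $A_1=\mathrm{Id}$, and a vector $\beta$, with the following property. The distributions on $\Omega$ killed by $I$ are exactly the sums $\Phi\beta+G$, where $\Phi$ is given by \eqref{Phi}, and $G$ is a polynomial of degree at most $r-2$ killed by $I$.
\end{prop}

\begin{proof}
Let $I=\lim I(X_k)$, and assume the points of $X_k$ converge. Choose coordinates in which the limit points have $\xi_1\ne0$, and normalize $\xi_1=1$ on $X_k$. Lemma \ref{cluster} gives a limit tuple $A$ with $A_1=\mathrm{Id}$ and a cyclic vector $\beta$. Forms in $I(X_k)$ vanish on the $k$th approximating tuple, so $\phi(A)=0$ for $\phi\in I$. By \eqref{symbol}, $I$ kills every $\Phi\beta$.

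Consider the map $\phi\mapsto\phi(A)\beta$ on forms of degree $d$. Since $A_1=\mathrm{Id}$ and $\beta$ is cyclic, its image grows strictly with $d$ until it is $\R^r$. So it is onto for $d\ge r-1$. Its kernel contains $I_d$, which has codimension at most $r$. Hence the kernel equals $I_d$ for $d\ge r-1$.

Let $f$ be killed by $I$. We may then define a row vector $\widetilde\Phi$ by
$$\widetilde\Phi\,\phi(A)\beta=\phi(\partial)f,\qquad\deg\phi=r-1.$$
If $A_l\phi(A)\beta=\phi'(A)\beta$, with $\phi,\phi'$ of degree $r-1$, then $\xi_l\phi-\xi_1\phi'\in I_r$. So $\widetilde\Phi$ solves the system of Lemma \ref{system}. Integrating each of its $g_j$ exactly $r-1$ times gives a solution $\Phi$ with $\partial_1^{r-1}\Phi=\widetilde\Phi$. By \eqref{symbol}, all derivatives of order $r-1$ of $G=f-\Phi\beta$ vanish. Thus $G$ is a polynomial of degree at most $r-2$, and it is killed by $I$.
\end{proof}

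\begin{proof}[Proof of Theorem \ref{mainridge}]
Suppose $f_k\in\Rid_r$ and $f_k\to f$. Let $X_k\subset\R P^{n-1}$ be a set of $r$ points containing the directions of $f_k$. By compactness of Grassmannians and a diagonal argument, we may assume $I(X_k)_d$ converges for every $d$. The limits form an ideal $I$. Each $\phi\in I_d$ is a limit of forms $\phi_k\in I(X_k)_d$, and $\phi_k(\partial)f_k=0$. So $\phi(\partial)f=0$.

Conversely, suppose $f$ is killed by $I=\lim I(X_k)$. The equations are homogeneous with constant coefficients. Dilating about a point of $\Omega$ and then mollifying, we may assume $f$ is a smooth solution on a convex neighborhood of $\overline\Omega$. Apply Proposition \ref{normal} there; its proof gives smooth $g_j$. Approximate them by polynomials, in the $C^r$ norm on the intervals $a_j\cdot\overline\Omega$. This reduces us to the case that $f$ is a polynomial.

The homogeneous part $f_d$ of $f$ is then orthogonal to $I_d$, under the pairing by differentiation. The orthogonal complement of $I(X_k)_d$ is spanned by the powers $(a\cdot x)^d$ with $[a]\in X_k$, and these complements converge to that of $I_d$. So $f_d$ is a limit of linear combinations of these powers. The directions $X_k$ are the same for every $d$, so summing over $d$ gives a sequence in $\Rid_r$ converging to $f$.
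\end{proof}

\begin{cor}
In $C(\overline\Omega)$ or $L^p(\Omega)$, the closure of $\Rid_r$ contains every element which is a ridge function of type $A$, for a limit tuple $A$ of size $r$. In suitable coordinates, every element of the closure is such a function plus a polynomial of degree at most $r-2$. When $n=3$, the types are the triples $(\mathrm{Id},A_2,A_3)$ where $A_2,A_3$ commute and have real spectra.
\end{cor}

\begin{proof}
Approximate $A$ by simultaneously diagonalizable tuples, and let $X_k$ be sets of $r$ points containing the directions of their joint eigenvalues. Any limit $I$ of the ideals $I(X_k)$ vanishes on $A$. By \eqref{symbol} and Theorem \ref{mainridge}, the first claim follows. The others follow from Propositions \ref{normal} and \ref{pairs}.
\end{proof}

Several questions remain. Restricting to a line and using \eqref{ode} shows a polynomial in $\E_m$ has degree less than $2^m$. Is there a bound linear in $m$? Is there a closed formula for $m(E)$ when $n=1$? What takes the place of \eqref{form} for networks with two hidden layers?

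\end{document}
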